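\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sA}{\mathcal A}
\newcommand{\sM}{\mathcal M}
\newcommand{\sT}{\mathcal T}
\newcommand{\sU}{\mathcal U}
\newcommand{\sW}{\mathcal W}
\newcommand{\dCA}{\dim_{\mathrm{CA}}}
\newcommand{\dCH}{\dim_{\mathrm{CH}}}
\newcommand{\dARC}{\dim_{\mathrm{ARC}}}
\newcommand{\dH}{\dim_{\mathrm H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\un}{un}
\DeclareMathOperator{\mk}{mk}

\begin{document}
\title{Conformal dimensions of self-similar sets are the upper semicomputable numbers}
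\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Conformal Assouad dimension is a critical exponent for combinatorial modulus. For a self-similar set built on a lattice, such as the Sierpi\'nski carpet, it follows that an algorithm can approximate this number from above. We show that there is no other restriction: a real number is the conformal dimension of a planar lattice self-similar continuum if and only if it lies in $[1,2]$ and is upper semicomputable. In particular, some planar self-similar continuum has a non-computable conformal dimension. We also find all possible values in $\R^D$, and show that it is undecidable whether a planar self-similar set is totally disconnected.
\end{abstract}

\section{Introduction}

The \emph{Assouad dimension} of a metric space is the infimum of those $\beta>0$ for which, with a constant $C$ independent of $0<r<R$, every ball of radius $R$ is covered by $C(R/r)^\beta$ balls of radius $r$. We are interested in how far it can be lowered by a change of metric.

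\begin{definition}[Conformal dimensions]
A metric $\theta$ on $(X,d)$ is \emph{quasisymmetric} to $d$ if some homeomorphism $\eta$ of $[0,\infty)$ satisfies $\theta(x,y)/\theta(x,z)\le\eta(d(x,y)/d(x,z))$ whenever $x\ne z$. The infima of the Assouad and Hausdorff dimensions of $(X,\theta)$ over these metrics are the \emph{conformal Assouad dimension} $\dCA X$ and the \emph{conformal Hausdorff dimension} $\dCH X$. Allowing only Ahlfors regular metrics gives $\dARC X$.
\end{definition}

One has $\dCH X\le\dCA X$. Moreover $\dCA X=\dARC X$ for compact, doubling, uniformly perfect spaces \cite[Proposition 2.2.6]{MT}, and so for self-similar sets with more than one point.

The conformal dimension is known for few self-similar spaces. It is $1$ for the Sierpi\'nski gasket \cite{TW}, and it can be found for products with an interval \cite{BT} and for certain Laakso-type spaces \cite{AE,AER}. For the Sierpi\'nski carpet there are only estimates \cite{Kwa}. The main general tool is combinatorial modulus. Building on Keith and Laakso \cite{KL}, Carrasco Piaggio \cite{Car} identified $\dARC$ with a critical exponent for it, and Murugan \cite{Mur} did the same for $\dCA$ on all compact doubling spaces. One would like to turn this description into a formula, or at least an algorithm. We determine how far that is possible for the following class.

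\begin{definition}[Lattice self-similar set]
A \emph{lattice system} in $\R^D$ is a finite family of maps
\begin{equation}\label{e:ifs}
f_i(x)=a^{-k_i}O_ix+z_i ,
\end{equation}
where $a\ge2$ and $k_i\ge1$ are integers, $O_i$ is a signed permutation matrix and $z_i\in\mathbb Q^D$. The non-empty compact set $K=\bigcup_if_i(K)$ is a \emph{lattice self-similar set}. The \emph{open set condition} holds if some non-empty open set $U$ contains the sets $f_i(U)$ and these are disjoint.
\end{definition}

The Sierpi\'nski carpet and the Menger sponge are examples. A real number is \emph{upper semicomputable} if it is the infimum of a sequence of rationals listed by an algorithm. It is \emph{computable} if its negative is also upper semicomputable. Our main result is the following.

\begin{theorem}\label{t:main}
For a real number $Q$ the following are equivalent.
\begin{enumerate}[(a)]
\item $Q=\dCA K$ for a connected lattice self-similar set $K\subset\R^2$ with more than one point.
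\item $Q$ is upper semicomputable and $1\le Q\le2$.
\end{enumerate}
The set in (a) can be chosen to satisfy the open set condition and $\dCH K=\dCA K=\dARC K$.
\end{theorem}

Without connectedness we obtain the answer in every dimension.

\begin{theorem}\label{t:dim}
Let $D\ge2$. The conformal Assouad dimensions of lattice self-similar sets in $\R^D$ are exactly the upper semicomputable numbers in $\{0\}\cup[1,D]$. Each is realized by a set that satisfies the open set condition and whose three conformal dimensions agree.
\end{theorem}

These results concern individual sets. If the maps are the input, even a rough approximation is impossible.

\begin{theorem}\label{t:undec}
Fix $\eps\in(0,1)$, and consider planar lattice systems with the open set condition.
\begin{enumerate}[(a)]
\item No algorithm decides whether $K$ is totally disconnected, even if it is promised that either $K$ is totally disconnected with $\dCA K=0$, or $\dCH K>2-\eps$.
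\item No algorithm decides whether $\dCA K=1$, even if it is promised that $K$ is connected and that otherwise $\dCH K>2-\eps$.
\end{enumerate}
\end{theorem}

By contrast, under the open set condition the Hausdorff dimension of a lattice self-similar set is $\log\lambda/\log a$ for an algebraic number $\lambda$ that can be read off from \eqref{e:ifs}.

We compare these results with earlier work. Upper semicomputability is a short deduction from \cite{Car,Mur} and the submultiplicativity of modulus, which goes back to \cite{BK,Car}. The substance of Theorems \ref{t:main} and \ref{t:dim} is the converse. For the Sierpi\'nski carpet, Bourdon and Kleiner \cite{BK} use reflections to prove supermultiplicativity, which yields lower bounds. Our theorems show that no effective method gives sharp lower bounds for all self-similar sets.

Theorem \ref{t:main} is modelled on the theorem of Hochman and Meyerovitch \cite{HM} that the entropies of multidimensional shifts of finite type are the non-negative upper semicomputable numbers. Undecidable properties of self-affine sets were found by Dube \cite{Dub} and by Jolivet and Kari \cite{JK}. Theorem \ref{t:undec}(a) is also related to the undecidability of the order problem in automaton groups \cite{Gil,BM}. We do not know of an earlier non-computability result for the value of conformal dimension.

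\subsection{Outline of the work}

In \S\ref{s:mod} we prove upper semicomputability. For the converse we construct a set whose arcs are indexed by the runs of an automaton with several stacks. An arc is refined by choosing one instruction at each scale. It breaks if the instructions do not form a run.

Conformal dimension detects arbitrarily short arcs, so every subarc must perform this check. We achieve this by recording each push as a pair of brackets in all parts of the arc (\S\ref{s:constr}). A short subarc still does not know the earlier contents of the stacks. Hence the automaton must have the desired entropy when started from \emph{arbitrary} contents; we build such an automaton in \S\ref{s:stack}. In \S\ref{s:dim} we compute the conformal dimension, using the modulus characterization for the upper bound.

Two ideas are borrowed. Prescribing a density by switching on positions of frequency $2^{-r}$ comes from \cite{HM}. Running a machine without a starting configuration along the scales of a hyperbolic tiling, and then appealing to Hooper's theorem, comes from Kari \cite{Kar}.

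\section{Combinatorial modulus of a lattice self-similar set}\label{s:mod}

We use the $\ell^\infty$ norm and closed balls. Constants may depend on the lattice system.

For a word $v=v_1\cdots v_j$ put $f_v=f_{v_1}\circ\dots\circ f_{v_j}$ and $\|v\|=\sum_ik_{v_i}$. We call $f_v(K)$ a \emph{cell} of \emph{size} $a^{-\|v\|}$. Let $\sW_n$ be the set of words with $\|v\|\ge n$ that have no proper prefix with this property. Let $x_0$ be the fixed point of $f_1$, and put $V_n=\{f_v(x_0):v\in\sW_n\}$.

There is an integer $q$ such that, for $v\in\sW_n$, both $f_v(0)$ and $f_v(x_0)$ lie in $(qa^n)^{-1}\Z^D$. Hence, for some integer $C_0$, every point of $K$ is within $C_0a^{-n}$ of $V_n$, and a ball of radius $a^{-n}$ contains at most $C_0$ points of $V_n$. Put $\Lambda=4C_0+4$. An \emph{$n$-path} is a finite sequence in $V_n$ with steps of length at most $\Lambda a^{-n}$. For a family $\Gamma$ of $n$-paths and $p>0$, let
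\[
\Mod_p(\Gamma)=\inf\Big\{\sum_{y\in V_n}\rho(y)^p\ \Big|\ \rho:V_n\to[0,\infty),\ \sum_{y\in\gamma}\rho(y)\ge1\text{ for all }\gamma\in\Gamma\Big\},
\]
where each point of $\gamma$ is counted once. Such a weight $\rho$ is called \emph{admissible}. Modulus is subadditive in $\Gamma$ and non-increasing in $p$.

Let $\Gamma_{n,k}(x)$ consist of the $(n+k)$-paths that start in $B(x,a^{-n})$ and end on first reaching distance at least $a^{-n}$ from their starting point. They lie in $B(x,(2+\Lambda)a^{-n})$. Put
\[
M_{p,k}=\sup\{\Mod_p(\Gamma_{n,k}(x)) : n\ge0,\ x\in a^{-n}\Z^D\}<\infty .
\]

\begin{theorem}[{\cite[Theorem 1.2]{Mur}; see also \cite{Car}}]\label{t:mod}
$\dCA K=\inf\{p>0:\liminf_{k\to\infty}M_{p,k}=0\}$.
\end{theorem}

In \cite{Mur} the vertex sets are maximal $a^{-n}$-separated sets $X_n$, two vertices are joined when their balls of radius $\lambda a^{-n}$ meet, and paths go from $B(x,a^{-n})$ to the complement of $B(x,2a^{-n})$. Any $\lambda>1$ may be used \cite[Proposition 4.3]{Mur}. To pass to our version, take nearest point maps $X_N\to V_N$ (with $\lambda=2$) and $V_N\to X_N$ (with $\lambda=\Lambda+2$). They have bounded multiplicity and send paths to paths. For large $k$, the image of a crossing at scale $a^{-n}$ contains a crossing at scale $a^{-n-3}$ at one of boundedly many locations. Pulling back admissible weights bounds each modulus at depth $k$ by a constant times the other at depth $k-3$.

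The next lemma transfers a weight to a finer scale.

\begin{lemma}\label{l:refine}
For every $A\ge1$ there is $C$ with the following property. Let $0<p\le D+1$, $N\ge0$ and $l\ge1$. Let $\sU$ be a finite indexed family of subsets of $K$ of diameter at most $Aa^{-N}$, at most $A$ of which meet any ball of radius $a^{-N}$. Let $\rho:\sU\to[0,\infty)$. If every member $\gamma$ of a family $\Gamma$ of $(N+l)$-paths has diameter at least $2a^{-N}$ and satisfies $\sum_{E\cap\gamma\ne\emptyset}\rho(E)\ge1$, then
\[
\Mod_p(\Gamma)\le CM_{p,l}\sum_{E\in\sU}\rho(E)^p .
\]
\end{lemma}

\begin{proof}
A path of $\Gamma$ that meets $E$ contains, up to reversal, a member of one of boundedly many families $\Gamma_{N,l}(x)$ with $x$ near $E$. So there is a weight $\rho_E$, supported within $Ca^{-N}$ of $E$, that is admissible for all these paths and has $\sum\rho_E^p\le CM_{p,l}$. The weight $\sum_E\rho(E)\rho_E$ is admissible for $\Gamma$, and the supports of its terms have bounded overlap.
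\end{proof}

\begin{prop}\label{p:usc}
If $K\subset\R^D$ is a lattice self-similar set, then $\dCA K$ is upper semicomputable and lies in $\{0\}\cup[1,D]$.
\end{prop}

\begin{proof}
The bound $\dCA K\le D$ is clear, and $\dCA$ takes no value in $(0,1)$ by \cite{Tys}.

Suppose that $a^k\ge4C_0$, $l\ge1$ and $\gamma\in\Gamma_{n,k+l}(x)$. Moving the points of $\gamma$ to nearest points of $V_{n+k}$ gives an $(n+k)$-path whose endpoints are at least $a^{-n-1}$ apart. It therefore contains a member of one of boundedly many families $\Gamma_{n+1,k-1}(x')$. Apply Lemma \ref{l:refine} to the sets $K\cap B(y,C_0a^{-n-k})$, $y\in V_{n+k}$. We obtain an integer $C_*$ such that
\[
M_{p,k+l}\le C_*M_{p,k-1}M_{p,l}\qquad(0<p\le D+1).
\]
If $C_*M_{p,k-1}<1$, then $M_{p,jk+1}\to0$ as $j\to\infty$. By Theorem \ref{t:mod},
\begin{equation}\label{e:inf}
\dCA K=\inf\{p\in\mathbb Q\cap(0,D+1] : C_*M_{p,k-1}<1\text{ for some $k$ with }a^k\ge4C_0\}.
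\end{equation}

For $x\in a^{-n}\Z^D$, consider the set of maps $a^n(f_v-x)$, where $v\in\sW_n$ and $f_v(K)$ meets $B(x,(2+\Lambda)a^{-n})$. These maps come from a fixed finite list, so only finitely many such sets occur. From this set one computes $a^n(V_{n+k}-x)\cap B(0,2+\Lambda)$ for any $k$, because the words of $\sW_{n+k}$ are the words $vv'$ with $v\in\sW_n$ and $v'\in\sW_{n+k-\|v\|}$.

Thus $M_{p,k}$ is the maximum of the moduli of finitely many explicit finite path families. A strict upper bound for it can be confirmed by searching through rational weights. An algorithm that is given $C_*$ and the finite list of sets can therefore enumerate the set in \eqref{e:inf}.
\end{proof}

\section{Stack automata with prescribed entropy}\label{s:stack}

\begin{definition}
A \emph{stack automaton} $\sA$ has finitely many stacks, each with a finite alphabet, and a finite directed graph with at least one edge. Loops and multiple edges are allowed. Vertices are \emph{states} and edges are \emph{instructions}. An instruction is idle, pushes a given symbol on a given stack, or pops a given symbol from a given stack. A \emph{run} is a finite or infinite directed path that can be executed from some initial contents of the stacks, which may be infinite.
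\end{definition}

In a directed path, match each pop with the latest earlier push on the same stack that is not yet matched, if there is one. The path is a run exactly when matched instructions have equal symbols. Let $\un(w)$ be the number of unmatched pops in $w$, and put
\[
W_n=\sum_{\text{runs $w$ of length }n}2^{\un(w)},\qquad h(\sA)=\limsup_{n\to\infty}\frac1n\log(1\vee W_n).
\]
If one instruction has been marked, $\mk(w)$ denotes the number of times it occurs in $w$.

\begin{prop}\label{p:automaton}
Let $\alpha\in(0,1/28]$ be upper semicomputable. There is a stack automaton with a marked instruction such that:
\begin{enumerate}[(a)]
\item some infinite run $e_1e_2\cdots$ has $\liminf_n\mk(e_1\cdots e_n)/n\ge\alpha$;
\item for all sufficiently large $N$,
\[
\limsup_{n\to\infty}\frac1n\log\sum_{\text{runs $w$ of length }n}2^{\un(w)}N^{\mk(w)}\le\alpha\log N .
\]
\end{enumerate}
\end{prop}

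\begin{proof}
Since $\alpha$ is upper semicomputable, there is a deterministic machine $\sM$ that reads bits $\omega_1,\omega_2,\dots$ and halts if and only if $\sum_r\omega_r2^{-r}>28\alpha$. We may assume that $\sM$ pops its input from a stack $I$ and uses two work stacks. We may also assume that each step is one push, pop or idle instruction, and that $\sM$ pops only work symbols that it has pushed itself.

We add stacks $S,S',S''$ and let the automaton follow the program below. Branching on a popped symbol is done by having one instruction for each symbol.
\begin{enumerate}[(1)]
\item Push $\#$ on $S''$.
\item Pop $S$. If the symbol is a bit, push it on $S''$ and on $I$, and repeat (2). If it is $\#$, push it back on $S$ and go to (3), with $\sM$ in its initial state.
\item Pop $S''$. If the symbol is a bit, push it on $S$, perform one step of $\sM$, and repeat (3). The automaton is stuck if $\sM$ has halted. If the symbol is $\#$, go to (4).
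\item Pop $S$. If the symbol is $\#$, push it back and go to (5). If it is a bit $\omega$, push $(\omega,\text{left})$ on $S'$ and go to (1).
\item Pop $S'$. If the symbol is $(\omega,\text{left})$, push $(\omega,\text{right})$ and go to (1). If it is $(\omega,\text{right})$, push $\omega$ on $S$ and repeat (5).
\end{enumerate}
We mark the instruction that pops the bit $1$ in line (4).

Suppose the automaton enters (1) with $\omega_r,\dots,\omega_1,\#$ on top of $S$. We call this a \emph{call of height $r$}. Lines (1)--(3) take $6r+4$ steps, run $\sM$ for $r$ steps on $\omega_1\cdots\omega_r$, and restore $S$. If $r\ge1$, two calls of height $r-1$ follow. Unless it gets stuck, the automaton completes the call and reaches (5) with $S$ and $S'$ restored. This takes $T_r$ steps, where
\[
T_0=6,\qquad T_r=2T_{r-1}+6r+10,\qquad\text{so that}\quad 2^{-r}T_r\to28 .
\]
A complete call is determined by $\omega_1,\dots,\omega_r$. It has $r+1$ unmatched pops, and it uses the marked instruction $2^r\sum_{j\le r}\omega_j2^{-j}$ times.

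(a) Choose bits with $\sum_r\omega_r2^{-r}=28\alpha$. Start at (1) with $\#$ on $S$ and with $(\omega_1,\text{left}),(\omega_2,\text{left}),\dots$ on $S'$. The run never gets stuck. Its first $n$ steps involve only heights $O(\log n)$, and at most $n/T_r+1$ calls of height $r$. So, for fixed $R$, the proportion of these steps that lie outside complete calls of height $R$ is at most $\sum_{r>R}(6r+10)/T_r+o(1)$. Inside those calls, the frequency of the marked instruction tends to $\alpha$ as $R\to\infty$. This proves (a).

(b) Let $E_R$ be the largest number of marks in a complete call of height $R$. For $\delta>0$, the set of sequences with $\sum_r\omega_r2^{-r}\ge28\alpha+\delta$ is compact, so $\sM$ halts on it in a bounded number of steps. Hence
\begin{equation}\label{e:ER}
\limsup_{R\to\infty}E_R/T_R\le\alpha .
\end{equation}

Fix $R$ and a run $w$ of length $n$. Choose initial contents that execute $w$, with a $\#$ at the bottom of $S$. No mark occurs before the automaton first reaches the start of line (1), (4) or (5). From then on it performs part of a depth-first traversal of a complete binary tree, whose nodes are calls. Suppose that this part contains $k$ complete calls of height $R$, and that $w$ has $j$ other steps. Thus $n=kT_R+j$.

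Consider the marks among the $j$ other steps. Those made at height at most $R$ lie in the two calls of height $R$ that are cut by the ends of the traversal, so there are at most $C(R)$ of them. With at most one exception, a mark made at a greater height is immediately preceded by lines (1)--(3) at that height. These take more than $6R$ of the other steps. So the other steps contain at most $j/(6R)+C(R)+1$ marks.

Let $J$ be the number of instructions. The run is determined by the order of the $k$ calls and the $j$ other steps, by $R$ bits for each call, and by the other instructions. Also $\un(w)\le j+(R+1)k$. Hence the sum in (b) is at most
\[
N^{C(R)+1}\sum_{kT_R+j=n}\big(4JN^{1/(6R)}\big)^j\big(2^{2R+2}N^{E_R}\big)^k .
\]
If $N\ge(4J)^{2/\alpha}$ and $3R\ge1/\alpha$, the first bracket is at most $N^\alpha$. The sum has at most $n+1$ terms. Letting $n\to\infty$ and then $R\to\infty$, and using \eqref{e:ER}, gives (b).
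\end{proof}

\section{Construction of a self-similar set from an automaton}\label{s:constr}

Given an integer $\ell\ge3$, let $\Sigma$ be the set of infinite runs of $\sA$. Two runs are at distance $\ell^{-n}$ if their longest common prefix has length $n$. The following theorem is proved in this section and the next.

\begin{theorem}\label{t:real}
Let $D\ge2$ and let $\sA$ be a stack automaton. There is $c_*>0$, computable from $D$, the number of states and the stack alphabets, with the following property. Let $\ell$ be a power of $3$ such that $\sA$ has at most $c_*\ell^{D-1}$ instructions. Then an algorithm constructs a lattice system in $\R^D$ that satisfies the open set condition and the following.
\begin{enumerate}[(a)]
\item If $\Sigma\ne\emptyset$, then
\[
1+\dH\Sigma\le\dCH K\le\dCA K\le1+\frac{h(\sA)}{\log\ell}.
\]
\item If $\Sigma=\emptyset$, then $K$ is totally disconnected and $\dCA K=0$.
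\end{enumerate}
If $D=2$ and an idle instruction starts at every state, then $K$ can also be made connected.
\end{theorem}

\subsection{Types and tubes}

There are two \emph{turning types} $\mathsf L$ and $\mathsf R$, and finitely many \emph{straight types}. A straight type consists of a \emph{label}, which is a state or $*$, and an \emph{entry} for each stack. An entry is either empty or a bracket $\langle_\sigma$ or $\rangle_\sigma$, where $\sigma$ is a symbol of that stack. Each bracket is declared \emph{exposed} or \emph{covered}. The straight type with label $*$ and empty entries is \emph{blank}. The turning types are also given the label $*$ and empty entries.

A \emph{port} is a pair $(e,\xi)$ of an instruction and a \emph{signal} $\xi\in\{0,1\}$. Each type has a list of \emph{tubes}. A tube goes from a port $(e,\xi)$ to a port $(e,\xi')$ and has three \emph{distinguished children}, which are straight types.

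If the label of the type is a state at which $e$ does not start, there is no tube for $e$. Otherwise the tubes for $e$ are those in the table, in which $\mu$ is the entry for the stack on which $e$ acts.
\begin{center}
\begin{tabular}{llcl}
$e$&$\mu$&$\xi\to\xi'$&entries of the three children\\\hline
idle&&$0\to0$&\\
push $\sigma$&empty or exposed&$0\to0$&$\langle_\sigma$, \ $\mu$ made covered, \ $\rangle_\sigma$\\
push $\sigma$&covered&$0\to0$&empty, $\mu$, empty\\
pop $\sigma$&empty or covered&$0\to0$&empty, $\mu$, empty\\
pop $\sigma$&empty or covered&$1\to1$&empty, $\mu$ made exposed, empty\\
pop $\sigma$&exposed $\langle_\sigma$&$0\to1$&all empty\\
pop $\sigma$&exposed $\rangle_\sigma$&$1\to0$&all empty
\end{tabular}
\end{center}
New brackets are exposed, and an empty entry remains empty when made covered or exposed. On every stack on which $e$ does not act, the middle child inherits the entry and the outer children have empty entries. The middle child is labelled by the terminal state of $e$, and the outer children by $*$.

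Note that a tube that changes the signal is the only tube of its type for that instruction.

\subsection{Tiles and strands}

We name directions in the $(x_1,x_2)$-plane by compass points. The \emph{entrance} of the unit cube is its west face. Its \emph{exit} is the east face for a straight type, the north face for $\mathsf L$, and the south face for $\mathsf R$. A \emph{tile} is a pair $(\phi,t)$, where $t$ is a type and $\phi$ is a similarity whose orthogonal part rotates the $(x_1,x_2)$-plane by a multiple of $\pi/2$. Its cube, entrance and exit are the images under $\phi$, and its \emph{size} is the ratio of $\phi$.

Let $g$ be the least power of $3$ that is at least $100$ times the number of types. Put $b=\ell/3$ and $m=b/(3g)$. If $c_*$ is small, then $m\ge1000$. Divide the unit cube into $m^D$ \emph{blocks}. Number the columns from the west and the rows from the north; the other $D-2$ indices give the layer.

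Assign distinct pairs (row, layer) to the ports. All indices are to lie in $[0.45m,0.55m]$, and rows are to be multiples of $10$. The ports $(e,0)$ and $(e,1)$ are placed in the same layer, ten rows apart. There is enough room if $c_*$ is small.

Each tube is drawn as a route of blocks in one layer. It enters from the west in the row $y$ of its first port.
\begin{itemize}
\item For a straight type it continues to the east face. If the signal changes, it moves to the row of the second port in column $\lceil3m/4\rceil$.
\item For $\mathsf L$ it turns north in column $y$.
\item For $\mathsf R$ it turns south in column $m+1-y$.
\end{itemize}
In each case the position at the exit, counted from the traveller's left, is the row number of the second port. The routes of one type are disjoint. Each has an odd number of blocks, between $0.9m-1$ and $1.1m+10$.

We lengthen every route to exactly $3m$ blocks by detours between columns $0.1m$ and $0.4m$. A detour goes south by at most eight rows in one column and returns in the next. It adds any even number of blocks up to $16$, and there is room for $0.15m-1$ detours, which suffices. The routes remain disjoint. Let $P_t$ be the union of the routes of type $t$. Then
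\begin{equation}\label{e:faces}
\begin{gathered}
\text{a point of $P_t$ is within $1/3$ of at most one face of the unit cube,}\\
\text{and such a face is the entrance or the exit.}
\end{gathered}
\end{equation}

Next divide each block into cubes of side $1/b$. In each block of a route, select the $3g$ cubes leading from the centre of the incoming face, through the centre of the block, to the centre of the outgoing face. A tube now consists of $9gm=\ell$ cubes. Make these into tiles, with entrances and exits given by the direction of travel. A cube at which the tube turns has type $\mathsf L$ or $\mathsf R$. The central cubes of the second, third and fourth blocks are the distinguished children. All other cubes are blank. In particular, non-blank cubes occur only at the centres of blocks.

These tiles, over all tubes of $t$, are the \emph{children} of $(\mathrm{id},t)$. Applying $\phi$ gives the children of $(\phi,t)$. Let $\sT_n(\tau)$ be the $n$-th generation of descendants of a tile $\tau$. Their cubes belong to one grid and have disjoint interiors.

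A tile is \emph{linked} to another if its exit is the entrance of the other. In $\sT_n(\tau)$ each tile has at most one successor and one predecessor. Children of different tiles are linked exactly when their parents are linked and they are the ends of two tubes that meet at the same port. A \emph{strand of depth $n$} in $\tau$ is a linked sequence in $\sT_n(\tau)$ leading from the entrance of $\tau$ to its exit. The strands of depth $n+1$ are obtained from those of depth $n$ by choosing a tube in each tile so that the ports match. A strand of depth $n$ has $\ell^n$ tiles. Distinct strands of the same depth are disjoint and have no links between them.

\begin{lemma}\label{l:strand}
The strands of depth $n$ in a blank tile correspond bijectively to the runs of length $n$ together with a choice of signal at each unmatched pop. In particular, there are $W_n$ of them.
\end{lemma}

\begin{proof}
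The tubes chosen at the $n$-th refinement of a strand all belong to one instruction $e_n$. The terminal state of $e_n$ occurs as a label in the resulting strand, and no other state does. So the rule on labels says exactly that $e_1e_2\cdots$ is a directed path.

Fix a stack, and let $n_1<\dots<n_k$ be the times of its pushes that are not yet matched. Brackets keep their order along the strand until they are deleted. We show by induction that:
\begin{enumerate}[(i)]
\item every bracket present was created at some time $n_i$ and carries the symbol pushed then; each $n_i$ occurs; and the exposed brackets are those of time $n_k$;
\item the brackets of time $n_i$ form successive pairs $\langle\ \rangle$, and an older bracket lies inside such a pair if and only if it has time $n_{i-1}$.
\end{enumerate}
An instruction that does not act on this stack does not affect these properties. An idle instruction or a push allows exactly one choice of tubes. A push creates at least one pair, since the first tile of a strand is blank. It encloses and covers exactly the previously exposed brackets, so (i) and (ii) persist.

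Consider a pop of $\sigma$. If $k=0$, there are no brackets for this stack, and the signal is constant along the strand. Both values are possible and no bracket is created. If $k\ge1$, the exposed brackets allow no choice of tubes unless $\sigma$ is the symbol pushed at time $n_k$. In that case there is exactly one choice: the signal is $1$ inside the exposed pairs and $0$ outside. These pairs are deleted, and by (ii) exactly the brackets of time $n_{k-1}$ become exposed. This completes the induction and proves the lemma.
\end{proof}

\subsection{The iterated function system}

To obtain a single self-similar set, we place a small copy of each non-blank type in the empty part of the blank one. For each non-blank $t$ choose a cube in the grid of side $1/g$, called the \emph{satellite} of $t$. Let $\psi_t$ be the homothety from the unit cube onto it. For the blank type put $\psi_t=\mathrm{id}$.

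The satellites are central in $x_3,\dots,x_D$. They lie in pairwise non-adjacent rows of the grid, inside the strips $0<x_2<1/4$ and $3/4<x_2<1$. The straight ones lie in the central column of the southern strip. The satellite of $\mathsf R$ lies in the southern strip, north of the straight ones, and that of $\mathsf L$ lies in the northern strip. These two are contained in $\{0.02<x_1<0.08\}$.

For every type $t$ and every child $(\phi,t')$ of $(\mathrm{id},t)$, include in the system the map
\[
\psi_t\circ\phi\circ\psi_{t'}^{-1}.
\]
It has the form \eqref{e:ifs} with $a=3$. This defines the system used for (a) and (b) of Theorem \ref{t:real}.

For the last assertion of that theorem, where $D=2$, we add three vertical segments called \emph{wires}. One is $\{1/2\}\times[0,1]$. For each turning type there is another on the centre line of the sixth column of blocks of its satellite. It is the shortest segment on that line meeting all tubes of the satellite and one tube of the blank type.

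Cover each wire by the grid squares centred on it, of side $1/b$ outside the satellites and $1/(gb)$ inside. A wire meets routes only in blocks where they head east and all their squares are blank. So each covering square is either a blank child heading east or is not a child. In the second case call it a \emph{filler}, and add to the system the homothety from the unit square onto it. We call this the \emph{wired} system.

Let $K$ be the attractor of either system. From now on we consider only tiles $(f_v\psi_t,t)$; their children have the same form. The \emph{cell of a tile} $(\phi,t)$ is $\phi\psi_t^{-1}(K)$. Its \emph{piece} is the union of the cells of its children. The set $K$ is the union of the pieces of the tiles $(\psi_t,t)$ and the cells of the fillers. We call these sets the \emph{compartments} of $K$. A point common to two compartments is a \emph{joint}. Compartments and joints of a cell $f_v(K)$ are the images under $f_v$. Thus the piece of a tile is one compartment of its cell.

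\begin{lemma}\label{l:sep}
The open set condition holds, with an open set that contains all joints of $K$. The unwired system has no joints, and the attractor of the wired system is connected. There is $c>0$ such that:
\begin{enumerate}[(a)]
\item If $y,y'$ lie in different compartments of $K$ and $|y-y'|<c$, then $y$ is within $|y-y'|/c$ of a joint.
\item Let $\tau'$ be a child of a tile $\tau$ of size $r$. Each compartment of the cell of $\tau'$, other than the piece of $\tau'$, has distance at least $cr$ from the cells of the other children and from the boundary of the cube of $\tau$.
\item If two distinct tiles of $\sT_n(\tau)$ are not linked in either order, the distance between their pieces is at least one third of their size.
\end{enumerate}
\end{lemma}

\begin{proof}
The \emph{rays} of a satellite are the two half-infinite prisms that extend outwards from its entrance and its exit. By our placement, they avoid the other satellites, the routes of the blank type, and all fillers.

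Let $P$ be the union of the fillers and the sets $\psi_t(P_t)$. For a blank child $(\phi,t')$, the set $\phi\psi_{t'}^{-1}(P)$ lies in the cube of the child. For a non-blank child it lies in a cube of side $g/b$ containing the centre of the block, and so in the interior of the block. The other children in that block lie on the images of the rays.

It follows that every map of the system sends $P$ into $P$, and that the images have disjoint interiors. So the interior of $P$ satisfies the open set condition and $K\subset P$. In particular, the piece of $(\phi,t)$ lies in $\phi(P_t)$.

The sets in (b) are disjoint. For non-blank $\tau'$ this is the property of the rays. For blank $\tau'$, the other compartments lie in the cube of $\tau'$ and avoid its entrance and exit, whereas the other cells and the boundary of $\tau$ meet that cube only in these two faces. The sets are compact and there are finitely many configurations up to similarity, so (b) follows.

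By \eqref{e:faces}, two tiles whose pieces are closer than in (c) share a face that is an entrance or exit of both. If they have the same parent, they are consecutive in a tube. Otherwise their parents share such a face, and the faces of the children are of the same kind as those of the parents. By induction on $n$ they are linked. This proves (c).

In the unwired system the compartments are disjoint, so (a) is clear. In the wired system, the points $(1/2,0)$ and $(1/2,1)$ are fixed by the maps of the bottom and top fillers. We call them and their images \emph{tips}. The only first-level cell that meets the south side is the bottom filler, and similarly for the north side. Iterating gives
\begin{equation}\label{e:cone}
|x_1-1/2|\le C\min(x_2,1-x_2)\qquad(x\in K).
\end{equation}
Hence two compartments meet only at the common tip of two consecutive squares of a wire. This tip is interior to $P$. Applying \eqref{e:cone} to these two squares gives (a).

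Finally, in the wired case every type has a tube, by the assumption on idle instructions. Of two consecutive tiles in a tube, one is blank, and so has a tube at every port that is used. Thus they have a pair of linked blank children, which in turn have such a pair, and so on. Their cells therefore intersect. Cells of consecutive squares on a wire intersect at a tip, and the wires join all tubes of all types. So the intersection graph of the first-level cells is connected. By Hata's criterion \cite{Hat}, $K$ is connected.
\end{proof}

\section{Conformal dimension of the attractor}\label{s:dim}

\subsection{Lower bound}

We use the theorem of Bishop and Tyson \cite{BT} that $\dCH([0,1]\times Y)=1+\dH Y$ for every non-empty compact $Y\subset\R^n$. It applies to $\Sigma$. Indeed, if each instruction $e$ is given a basis vector $\mathbf u_e$, then $e_1e_2\cdots\mapsto\sum_n\ell^{-n}\mathbf u_{e_n}$ is a bi-Lipschitz embedding.

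\begin{lemma}\label{l:lower}
If $\Sigma\ne\emptyset$, then $\dCH K\ge1+\dH\Sigma$.
\end{lemma}

\begin{proof}
For $w\in\Sigma$, Lemma \ref{l:strand} gives nested strands of all depths in the blank unit tile; we choose the signal $0$ at each unmatched pop. For $x\in[0,1]$, take tile number $1\vee\lceil x\ell^n\rceil$ in the strand of depth $n$. The pieces of these tiles decrease to a point $\Phi(x,w)\in K$.

Let $\delta$ be the distance between $(x,w)$ and $(x',w')$ in the maximum metric. If $\delta\le\ell^{-n}$, the two tiles of generation $n$ are equal or linked, so the images are at most $2b^{-n}$ apart. If $\delta>2\ell^{-n}$, the tiles are distinct and not linked, so the images are at least $b^{-n}/3$ apart by Lemma \ref{l:sep}(c). Thus the distance between the images is comparable to $\delta^{\log b/\log\ell}$, and $\Phi$ is a quasisymmetric embedding of $[0,1]\times\Sigma$ into $K$.
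\end{proof}

\subsection{Upper bound}

The next lemma says that a path that avoids joints must follow a strand.

\begin{lemma}\label{l:cross}
There is $C_1$ with the following property. Let $0<C_1\eps\le r\le R/C_1$. Let $\gamma$ be a finite sequence in $K$ with steps at most $\eps$ and diameter at least $R$. Suppose that $\gamma$ has distance more than $C_1\eps$ from the joints of all cells of size at least $r$. Then some blank tile of size in $(R/(10b),R/10]$ has a strand, made of tiles of size in $[r,br)$, such that $\gamma$ meets the piece of every tile in the strand.
\end{lemma}

\begin{proof}
Take $C_1\ge10b$ large compared with $1/c$. Let $F$ be a cell of smallest size that contains $\gamma$. By Lemma \ref{l:sep}(a), $\gamma$ lies in one compartment of $F$. By minimality this is not the cell of a filler. So it is the piece of a tile $\tau$, of size $r_0\ge R$.

Let $i$ be the largest integer with $r_0b^{-i}\ge r$. We claim that for $j\le i$, every point of $\gamma$ lies in the piece of a tile of $\sT_j(\tau)$. Assume this for $j-1$. Each point of $\gamma$ then lies in the cell of some $\tau'\in\sT_j(\tau)$. Suppose that one lies in a compartment $E$ of that cell other than the piece of $\tau'$. By Lemma \ref{l:sep}(b), its neighbours in $\gamma$ lie in the same cell. By Lemma \ref{l:sep}(a) they lie in $E$. Hence $\gamma\subset E$, contrary to the minimality of $F$. This proves the claim.

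Assign to each point of $\gamma$ a tile of $\sT_i(\tau)$ whose piece contains it. By Lemma \ref{l:sep}(c), consecutive points receive equal or linked tiles. Since links do not branch, the assigned tiles form one linked sequence.

Let $i'$ be the least integer with $r_0b^{-i'}\le R/10$. Then $1\le i'\le i$. The ancestors of our sequence in $\sT_{i'}(\tau)$ form a linked sequence of at least ten tiles. All but the first and last are crossed from entrance to exit, that is, by a strand. Of two linked tiles at least one is blank, so the lemma follows.
\end{proof}

\begin{lemma}\label{l:joint}
Let $p>1$ and $j\ge1$. Consider the paths of $\Gamma_{n,k}(x)$ that come within $C_1\Lambda3^{-n-k}$ of a joint of a cell of size at least $3^{-n-j}$. Their $p$-modulus tends to $0$ as $k\to\infty$, uniformly in $n$ and $x$.
\end{lemma}

\begin{proof}
Only the wired system has joints. Put $r=3^{-n-j}$ and $\eps=\Lambda3^{-n-k}$. Let $z$ be a joint of a cell of size at least $r$. It is the common tip of two subcells. Since joints lie in the open set of Lemma \ref{l:sep}, these two subcells contain $K\cap B(z,c'r)$ for some constant $c'>0$.

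Passing repeatedly to the filler that contains $z$ shows that $z$ is a tip of a cell of size comparable to $r$. So at most $C(j)$ such joints are relevant to $\Gamma_{n,k}(x)$, and it suffices to treat one.

For $i\ge1$, the line $x_2=b^{-i}$ meets $K$ only at $(1/2,b^{-i})$, which is the common tip of two fillers of size $b^{-i}$. By \eqref{e:cone}, any point of $K$ within $\delta\le b^{-i}$ of the line is within $C\delta$ of that tip. The same holds for $x_2=1-b^{-i}$. Transfer these lines to the two subcells. For each $i$ we obtain two points, one on each side of $z$, whose distances from $z$ are comparable and decrease geometrically with $i$.

Retain the values of $i$ for which these distances lie between $C'\eps$ and $c'r/2$, where $C'$ is a large constant. Their number $I$ tends to infinity with $k$, uniformly. A path of our family that comes near $z$ also leaves $B(z,c'r/2)$, provided $c'$ is small. So, for each retained $i$, it passes within $C\eps$ of one of the two points. Give weight $1/I$ to the vertices within $C\eps$ of the $2I$ points. The balls for different $i$ are disjoint, and each contains boundedly many vertices. The weight is therefore admissible and has $p$-mass at most $CI^{1-p}$.
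\end{proof}

\noindent\emph{Proof of Theorem \ref{t:real}.}
In view of Lemmas \ref{l:sep} and \ref{l:lower}, it remains to prove the upper bound in (a), and (b). Since $h(\sA)\le(D-1)\log\ell$ when $c_*\le1/2$, we may fix
\[
1+h(\sA)/\log\ell<p\le D+1 .
\]
Let $j$ be large and let $k$ be much larger than $j$. Put $R=3^{-n}$, $r=3^{-n-j}$ and $\eps=\Lambda3^{-n-k}$. Let $\Gamma'$ be the family of paths of $\Gamma_{n,k}(x)$ to which Lemma \ref{l:cross} applies.

By the open set condition, only boundedly many blank tiles of size in $(R/(10b),R/10]$ meet $B(x,(2+\Lambda)R)$. For each of them let $i$ be the generation whose size lies in $[r,br)$. Then $b^i$ is comparable to $3^j$. Give the weight $\ell^{-i}$ to the piece of every tile in every strand of depth $i$.

By Lemma \ref{l:cross}, each path in $\Gamma'$ collects total weight at least $1$. By Lemma \ref{l:strand}, the sum of the $p$-th powers of the weights is at most $C\kappa_j$, where $\kappa_j$ is the largest value of $W_i\ell^{i(1-p)}$ over the possible values of $i$. Our choice of $p$ gives $\kappa_j\to0$. Lemma \ref{l:refine}, with $N=n+j$, yields $\Mod_p(\Gamma')\le C\kappa_jM_{p,k-j}$, where $C$ does not depend on $j$.

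Fix $j$ with $C\kappa_j\le1/2$. Lemma \ref{l:joint} applies to the remaining paths, so
\[
M_{p,k}\le\tfrac12M_{p,k-j}+o(1)\qquad(k\to\infty).
\]
Hence $M_{p,k}\to0$, and $\dCA K\le p$ by Theorem \ref{t:mod}. This proves (a).

If $\Sigma=\emptyset$, we are using the unwired system, and K\"onig's lemma gives $W_i=0$ for large $i$. By Lemmas \ref{l:strand} and \ref{l:cross} there is $c''>0$ such that no sequence in $K$ of diameter at least $R$ has all its steps at most $c''R$. So $K$ is totally disconnected, and $M_{p,k}=0$ for all $p>0$ and all large $k$. This proves (b).
\hfill$\square$

\subsection{Proofs of the main theorems}

By \emph{adding a sink} to an automaton we mean adding a new state, and an idle instruction to it from every state, including itself. This does not change $h$, and the result satisfies the last hypothesis of Theorem \ref{t:real}.

\medskip
\noindent\emph{Proof of Theorems \ref{t:main} and \ref{t:dim}.}
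Necessity follows from Proposition \ref{p:usc}, since a connected set with more than one point has conformal dimension at least $1$. The values $0$, $1$ and $D$ are realized by the middle-thirds Cantor set, a segment and the cube.

Let $Q\in(1,D)$ be upper semicomputable. Choose positive rationals $s_0,s_1$ with
\[
s_0<Q-1\le s_0+s_1/28,\qquad s_0+s_1<D-1 .
\]
Then $\alpha=(Q-1-s_0)/s_1$ is upper semicomputable and lies in $(0,1/28]$. Take the automaton given by Proposition \ref{p:automaton}.

Let $\ell$ be a large power of $3$ for which $N_0=\ell^{s_0}$ and $N=\ell^{s_1}$ are integers. Replace the marked instruction by $N_0N$ parallel copies and every other instruction by $N_0$ copies. Add a sink, and call the result $\sA$. Its states and stack alphabets do not depend on $\ell$, and it has $O(\ell^{s_0+s_1})$ instructions. So Theorem \ref{t:real} applies when $\ell$ is large.

By Proposition \ref{p:automaton}(b),
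\[
h(\sA)\le\log N_0+\alpha\log N=(Q-1)\log\ell .
\]
Now take the run $e_1e_2\cdots$ of Proposition \ref{p:automaton}(a), and choose a copy of each $e_n$ uniformly and independently. This gives a probability measure on $\Sigma$ for which each cylinder of length $n$ has mass at most $N_0^{-n}N^{-\mk(e_1\cdots e_n)}$. The mass distribution principle gives $\dH\Sigma\ge s_0+\alpha s_1=Q-1$.

Theorem \ref{t:real} now gives $\dCH K=\dCA K=Q$, and hence also $\dARC K=Q$. If $D=2$, the wired system makes $K$ connected.
\hfill$\square$

\medskip
\noindent\emph{Proof of Theorem \ref{t:undec}.}
A Turing machine is \emph{immortal} if it runs forever from some state and some bi-infinite tape. Hooper \cite{Hoo} proved that immortality is undecidable. Store the two halves of the tape on two stacks, and the scanned symbol in the state. Each step becomes a push followed by a pop. The resulting stack automaton has an infinite run exactly when the machine is immortal.

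Fix a rational $s_0\in(1-\eps,1)$. Replace each instruction by $\ell^{s_0}$ copies, where $\ell$ is a power of $3$ large enough for Theorem \ref{t:real} to apply with $D=2$. If the machine is immortal, then $\dH\Sigma\ge s_0$ and so $\dCH K>2-\eps$. Otherwise $K$ is totally disconnected and $\dCA K=0$. This proves (a).

For (b), also add a sink and use the wired system. If the machine is not immortal, then $W_n$ is bounded, so $h(\sA)=0$ and $\dCA K=1$.
\hfill$\square$

\begin{example}
Let $H\subset\{1,2,\dots\}$ be the halting set, and put $Q=2-\sum_{n\in H}2^{-n}$. Enumerating $H$ shows that $Q$ is upper semicomputable. It is not computable, since its binary digits determine $H$. By Theorem \ref{t:main}, finitely many similarities with rational coefficients generate a planar continuum whose conformal Hausdorff, Assouad and Ahlfors regular dimensions all equal $Q$.
\end{example}

We end with two questions that our method leaves open. First, our systems use rotations and several contraction ratios. Is the conformal dimension computable for fractal squares, that is, for sets obtained by repeatedly keeping a fixed pattern of squares in a grid? Their topology is known to be much more restricted \cite{LLR}. Second, the construction relies on arcs that break when they are refined. Can a non-computable conformal dimension occur for the limit space of a contracting self-similar group, where every path lifts?

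\end{document}
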